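\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[DIV=11]{typearea}
\usepackage{enumitem,amsmath,amssymb,amsthm,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Om}{\tilde{O}_m}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Peel}{\textsc{Peel}}

\title{Weighted Peeling for LCS and Alignment Distance\\ over Multiple Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Das and Saha showed how to approximate the longest common subsequence (LCS) and the alignment distance of $m$ sequences of length $n$ in roughly $n^{m/2}$ time. For large alignment distance, their ratio beats the factor two given by the triangle inequality. We give a short proof of these results in a stronger form. A single greedy algorithm, analyzed by bounding one sum in two ways, runs in time $\Om(n^{\lfloor m/2\rfloor+1})$ and has both of the following guarantees.
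\begin{itemize}
\item If the LCS has length $\lambda n$, the output has length at least $(1-\epsilon)\lambda^2n$. The earlier bound was $\frac{\lambda^2n}{2+\epsilon}$.
\item If the alignment distance is $\theta n$, the output approximates it within $2-\theta+\epsilon$. The earlier bound was $2-\frac{3\theta}{16}+\epsilon$, in time $\Om(n^{\lfloor m/2\rfloor+2})$.
\end{itemize}
We also give a short proof of their extension to inputs containing one $(p,B)$-pseudorandom sequence. We obtain their ratio for all parameters, and their running time when $m\le34$ or $B\le n^{16/33}$. Outside this range our running time can be larger than the one they state.
\end{abstract}

\section{Introduction}

An alignment of $m\ge2$ strings of length $n$ picks an occurrence of one common subsequence in each of them. The largest possible length of that subsequence is denoted $\mathcal L(s_1,\dots,s_m)$. Its complement $\A(s_1,\dots,s_m)=n-\mathcal L(s_1,\dots,s_m)$ is the \emph{alignment distance}. Dynamic programming finds both in about $n^m$ time, and under the Strong Exponential Time Hypothesis the exponent cannot be lowered~\cite{ABW15}.

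For two strings, much is now known about faster approximation, from the constant factor for edit distance in~\cite{CDGKS18} to the recent approximation schemes in~\cite{MR26,OAI26}. For many strings, the basic method is to align two halves of the input separately and keep the characters that survive in both. This approximates the alignment distance within two. Das and Saha~\cite{DS} went below two for large distances at nearly the same cost, and gave a companion algorithm for LCS. We know of no later simplification of their proofs.

Their algorithm for alignment distance guesses the distance and builds a small cover of the near-optimal alignments of one half. It needs two dynamic programs, which find the alignment of bounded cost that is farthest from, or nearest to, a given set. Their LCS algorithm is separate, and has its own guessing step and its own analysis. We show that a weighted form of the LCS algorithm solves both problems with better bounds. It guesses nothing, and it uses one dynamic program.

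\paragraph*{Contributions}
All our algorithms are deterministic and output an alignment. Theorem numbers for~\cite{DS} refer to the arXiv version.

\begin{description}[leftmargin=0pt]
\item[LCS of Multiple Sequences.] Theorem~1.1 of~\cite{DS} gives the ratio $\frac{\lambda}{2+\epsilon}$. We remove the factor two and keep the running time.

\begin{theorem}\label{thm:lcs}
Let $s_1,\dots,s_m$ have length $n$ and let $\mathcal L(s_1,\dots,s_m)=\lambda n$. For every constant $\epsilon>0$, a common subsequence of length at least $(1-\epsilon)\lambda^2n$ can be found in time $\Om(n^{\lfloor m/2\rfloor+1})$.
\end{theorem}

\item[Alignment Distance of Multiple Sequences.] The next statement is our main theorem.

\begin{theorem}\label{thm:align}
Let $s_1,\dots,s_m$ have length $n$ and let $\A(s_1,\dots,s_m)=\theta n$. For every constant $\epsilon>0$, a $(2-\theta+\epsilon)$-approximation of the alignment distance can be found in time $\Om(n^{\lfloor m/2\rfloor+1})$. For every integer $c\ge2$, a $c(1-\frac{\theta}{3}+\epsilon)$-approximation can be found in time $\Om(n^{\lceil m/c\rceil+1})$.
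\end{theorem}

This implies Theorem~1.2 of~\cite{DS}, where the ratios are $2-\frac{3\theta}{16}+\epsilon$ and $c(1-\frac{3\theta}{32}+\epsilon)$ and both running times are larger by a factor $n$. (The value $c=1$ must be excluded there too, since it would give a ratio below one.)

\item[One Pseudorandom String.] Under the following hypothesis, adapted in~\cite{DS} from Kuszmaul~\cite{K19}, the gain over two does not depend on $\theta$.

\begin{definition}
Let $0<p\le1$ and let $B$ be a positive integer. A string is \emph{$(p,B)$-pseudorandom} if $\A(x,y)\ge pB$ whenever $x$ and $y$ are disjoint substrings of it of length $B$.
\end{definition}

\begin{theorem}\label{thm:pseudo}
Let $s_1,\dots,s_m$ have length $n$, let $s_1$ be $(p,B)$-pseudorandom, and let $1\le k\le m/2$ be an integer. For every constant $\epsilon>0$, a $(2-\frac{pk}{5m}+\epsilon)$-approximation of the alignment distance can be found in time $\Om(n^kB^{m-k}+n^{\lfloor m/2\rfloor+3})$.
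\end{theorem}

Theorem~1.3 of~\cite{DS} states the ratio $2-\frac{3p}{512}+\epsilon$ in time $\Om(nB^{m-1}+n^{\lfloor m/2\rfloor+3})$. Taking $k=\lceil m/34\rceil$ gives this ratio, because $\frac1{170}>\frac3{512}$. It also gives this running time in two cases. If $m\le34$, then $k=1$. If $B\le n^{16/33}$, then $n^kB^{m-k}\le n^{(16m+17k)/33}\le n^{m/2+1}$. The second case includes a uniformly random $s_1$, for which $B=O(\log n)$~\cite{K19}.

\smallskip\noindent\textbf{What we do not recover.} When $m\ge35$ and $B>n^{16/33}$, we do not prove Theorem~1.3 of~\cite{DS} as stated. We obtain either its ratio, with the first term of the running time multiplied by $(n/B)^{\lceil m/34\rceil-1}$, or its running time for fixed $m$, with ratio $2-\frac p{5m}+\epsilon$. Lemmas~3.1 and~3.5 of~\cite{DS} take a window of $s_1$ with few unaligned characters to have a close window in every other string. We could not justify this step, since the aligned characters may be spread over a much longer part of some $s_j$. Our parameter $k$ pays for such strings.
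\end{description}

\subsection{Technical Overview}

\paragraph*{Notation.} We write $[n]=\{1,\dots,n\}$, and $(a,b]$ for the set of integers $i$ with $a<i\le b$. For a set $X$ of positions, $s^X$ is the subsequence of $s$ at those positions. A set $X$ of positions of $s_1$ \emph{fits} a group of strings if $s_1^X$ is a subsequence of each of them. Every subset of a fitting set also fits. The \emph{cost} of an alignment is the number of positions of $s_1$ that it leaves unaligned. The notation $\Om$ hides factors $C^m\log^{m+O(1)}n$. The constant $C$ depends on $\epsilon$, and in Theorem~\ref{thm:pseudo} also on a lower bound for $pk/m$.

\subsubsection{One Algorithm for Alignment Distance and LCS}
Split $s_2,\dots,s_m$ into two groups $G$ and $H$, and let $X^*$ be a largest set that fits both. If a set $X$ fits $G$ and has a large intersection with $X^*$, then aligning $s_1^X$ with $H$ gives a good solution. To find such an $X$, the LCS algorithm of~\cite{DS} repeatedly removes from $s_1$ a largest set that fits $G$. The split, the search for a large intersection and this peeling process are all due to~\cite{DS}.

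Our change is to let each position be used $q$ times, with weights $q,q-1,\dots,1$. Lowering the weight of used elements is a familiar device, for example from the multiplicative weights method~\cite{AHK12}. Here it removes the factor two and yields length almost $\lambda^2n$. Since $\lambda=1-\theta$, we have
\[
n-\lambda^2n=(2-\theta)\,\theta n .
\]
So once the factor two is gone, the LCS bound is itself a below-two bound for alignment distance. The second algorithm of~\cite{DS} is then unnecessary.

\subsubsection{Adding One Pseudorandom String}
As in~\cite{DS}, we treat the cheap parts of an optimal alignment exactly and use the large-distance algorithm on the rest. To locate the parts, we compute an optimal alignment of $s_1$ with each $s_j$. If the distance is $d$, pseudorandomness forces the optimal joint alignment to stay near each pairwise one outside $O(d/p)$ positions. This is in the spirit of the count of dirty blocks in~\cite{K19}. It then suffices to try a small family of boxes with corners rounded to a grid, a device familiar from~\cite{CDGKS18}, and to join the results by one longest-chain computation.

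\paragraph*{Organization} Section~\ref{sec:align} presents the algorithm and proves Theorem~\ref{thm:align}. Section~\ref{sec:pseudo} treats the pseudorandom case and is not needed for the other results. Section~\ref{sec:lcs} deduces Theorem~\ref{thm:lcs}.

\section{A $(2-\theta+\epsilon)$-approximation for Multi-sequence Alignment Distance}
\label{sec:align}

Until the proof of Theorem~\ref{thm:align} we allow strings of different lengths. We put $n=|s_1|\ge1$, $L=\mathcal L(s_1,\dots,s_m)$ and $d=n-L$, and fix a constant integer $q\ge1$. For a group $G$, let $\Pi_G=\prod_{u\in G}(|u|+1)$.

\subsection{Finding a Fitting Set of Maximum Weight}

Our only subroutine is the classical threshold table for LCS~\cite{H77,IF92}, with weights added.

\begin{lemma}\label{lem:dp}
Give the positions of $s_1$ weights in $\{0,\dots,q\}$. Among the sets of positive-weight positions that fit a group $G$, one of maximum weight $W$ can be found in time $\Om(n+(W+1)\Pi_G)$.
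\end{lemma}

\begin{proof}
If $G$ is empty, take all positions of positive weight. Otherwise let $G=\{u_1,\dots,u_r\}$. For an integer $v$ and a vector $y$ of prefix lengths, let $T(v,y)$ be the least $i\ge0$ such that some set of positive-weight positions in $[i]$ has weight at least $v$ and fits $u_1[1,y_1],\dots,u_r[1,y_r]$. Put $T(v,y)=\infty$ if there is no such $i$.

The value is $0$ for $v\le0$, and it is $\infty$ if $v>0$ and some $y_j=0$. In the remaining case, either some character $u_j[y_j]$ is unused, or all of them are aligned with the last position of the set. Hence $T(v,y)$ is the least of the following values:
\begin{itemize}[nosep]
\item $T(v,y')$, where $y'$ is $y$ with one coordinate lowered by one;
\item if all $u_j[y_j]$ equal one letter $\alpha$, then for each $\omega\in[q]$, the first position after $T(v-\omega,y-\mathbf 1)$ that has letter $\alpha$ and weight $\omega$ (or $\infty$ if there is none).
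\end{itemize}
After sorting the positions by letter, weight and index, each value of the second kind takes one binary search. Fill the layers $v=1,2,\dots$ until the entry for the full strings is $\infty$, which happens at $v=W+1$. Then backtrack from layer $W$.
\end{proof}

\subsection{The Peeling Algorithm}

Let $G$ and $H$ partition $s_2,\dots,s_m$. Every set $Y$ found by Algorithm~\ref{alg:peel} fits both groups, so the output is a common subsequence.

\begin{algorithm}[ht]
\caption{\Peel$(s_1,G,H,q)$}\label{alg:peel}
\begin{algorithmic}[1]
\STATE Give every position of $s_1$ weight $q$.
\LOOP
\STATE $X\gets$ a maximum-weight set of positive-weight positions that fits $G$.
\STATE If $X=\emptyset$, leave the loop.
\STATE $Y\gets$ a largest subset of $X$ that fits $H$.
\STATE Lower the weight of every position in $X$ by one.
\ENDLOOP
\RETURN the largest $Y$ found, or $\emptyset$ if there was none.
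\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:peel}
\Peel{} runs in time $\Om\big(n(n+\Pi_G+\Pi_H)\big)$, and the size $M$ of its output satisfies
\begin{equation}\label{eq:main}
M\ \ge\ \frac{L^2}{n+d/q}.
\end{equation}
\end{lemma}

\begin{proof}
Let $W_t$ be the weight of the set $X$ chosen in round $t=0,1,\dots$, with $W_t=0$ once the loop has ended. A position contributes $q,q-1,\dots$ in the successive rounds in which it is chosen. Therefore
\begin{equation}\label{eq:upper}
\sum_{t\ge0}W_t\ \le\ \frac{q(q+1)}2\,n .
\end{equation}

Let $X^*$ be a set of size $L$ that fits both groups. In every round $X\cap X^*$ is a candidate for $Y$, so $|X\cap X^*|\le M$. The weight of $X^*$ thus starts at $qL$ and falls by at most $M$ per round. The positive-weight part of $X^*$ is always a candidate for $X$. Hence, for all $t\ge0$,
\[
W_t\ \ge\ F(t):=\max(0,\ qL-tM).
\]
If $M=0$, this forces $L=0$ and \eqref{eq:main} holds. Otherwise, since $F$ is convex, the trapezoid rule gives
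\begin{equation}\label{eq:lower}
\sum_{t\ge0}W_t\ \ge\ \frac{F(0)}2+\int_0^\infty F(x)\,dx\ =\ \frac{qL}2+\frac{q^2L^2}{2M}.
\end{equation}
Comparing \eqref{eq:upper} with \eqref{eq:lower} yields $qL^2/M\le(q+1)n-L=qn+d$, which is \eqref{eq:main}.

There are at most $qn+1$ rounds. Round $t$ applies Lemma~\ref{lem:dp} to $G$, with optimum $W_t$. It then applies the lemma to $H$, with weight one on $X$ and zero elsewhere, where the optimum is at most $|X|\le W_t$. Summing with \eqref{eq:upper} gives the running time.
\end{proof}

Take $q=\lceil1/\epsilon\rceil$. By \eqref{eq:main}, $M\ge\frac{L^2}{n}\big(1-\frac d{qn}\big)\ge\frac{(n-d)^2}n-\epsilon d$. The cost of the output therefore satisfies
\begin{equation}\label{eq:cost}
n-M\ \le\ (2+\epsilon)d-\frac{d^2}n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:align}]
Split $s_2,\dots,s_m$ into two groups of at most $\lfloor m/2\rfloor$ strings. Lemma~\ref{lem:peel} gives the running time, and \eqref{eq:cost} with $d=\theta n$ gives the ratio $2-\theta+\epsilon$.

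For the second statement, form $c$ groups of at most $\lceil m/c\rceil$ strings and run \Peel{} on $\lfloor c/2\rfloor$ disjoint pairs of groups. Each pair, together with $s_1$, has distance at most $d$. The right side of \eqref{eq:cost} increases with $d$ on $[0,n]$, so each run discards at most $(2-\theta+\epsilon)d$ positions. If a group is left over, align it with $s_1$ exactly by Lemma~\ref{lem:dp}, discarding at most $d$ positions. The positions that are never discarded fit every group. As $c/3\le\lfloor c/2\rfloor\le c$, the cost is at most
\[
cd-\lfloor c/2\rfloor(\theta-\epsilon)d\ \le\ c\Big(1-\frac\theta3+\epsilon\Big)d .
\]
Each run takes time $\Om(n^{\lceil m/c\rceil+1})$.
\end{proof}

\section{Multi-sequence Alignment Distance with One Pseudorandom String}
\label{sec:pseudo}

We now prove Theorem~\ref{thm:pseudo}. All strings have length $n$, and $d=\A(s_1,\dots,s_m)$. We may assume that $\epsilon\le1$. We may also assume that $B\le n$, since otherwise the exact algorithm is fast enough.

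A \emph{column} is a tuple $(i_1,\dots,i_m)$ with $s_1[i_1]=\dots=s_m[i_m]$. An alignment is a \emph{chain} of columns, that is, a sequence increasing strictly in every coordinate.

\subsection{Pairwise Alignments as Guides}

For each $j\ge2$, compute an optimal alignment $\rho_j$ of $s_1$ with $s_j$. Its cost is at most $d$. For an integer $i$, let $f_j(i)$ be the last position of $s_j$ that $\rho_j$ aligns with a position at most $i$ of $s_1$, or $0$ if there is none. For the analysis, fix an optimal alignment $\sigma$ of all the strings and define $h_j$ from $\sigma$ in the same way. Put $h_1(i)=i$. For $a\le b$ we have
\begin{equation}\label{eq:stretch}
h_j(b)-h_j(a)\ \le\ (b-a)+\#\{\text{positions of $s_j$ in $(h_j(a),h_j(b)]$ unaligned by $\sigma$}\},
\end{equation}
and likewise for $f_j$ and $\rho_j$.

A \emph{cut} is a multiple of $B$ in $[0,n-B]$. We say that $s_j$ \emph{drifts} at the cut $a$ if $|h_j(a)-f_j(a)|>8B$.

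\begin{lemma}\label{lem:drift}
Each string $s_j$ with $j\ge2$ drifts at no more than $\frac{5d}{pB}$ cuts.
\end{lemma}

\begin{proof}
Draw a link $i\to i'$ if $\sigma$ aligns $s_1[i]$, and $\rho_j$ aligns $s_1[i']$, with the same position of $s_j$. In that case $h_j(i)=f_j(i')$. The links form an alignment of $s_1$ with itself, and there are at least $n-2d$ of them. So at most $2d$ positions are not sources of links, and at most $2d$ are not targets.

For a cut $a$, let $I=(a,a+B]$ and let $J$ be the smallest interval containing the targets of the links from $I$. The intervals $J$ of different cuts are disjoint, and every target in $J$ comes from $I$. Set aside the cuts for which $I$ has at least $pB$ non-sources or $J$ has at least $pB$ non-targets. There are at most $\frac{4d}{pB}$ of these.

For any other cut, choose an interval $J'\subseteq[n]$ of length $B$ that contains $J$ or lies in $J$. In either case more than $(1-p)B$ links go from $I$ to $J'$. By pseudorandomness, $J'$ meets $I$. Thus some link $i\to i'$ has $i\in I$ and $i'\in(a-B,a+2B]$, and
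\[
|h_j(a)-f_j(a)|\ \le\ \big(h_j(a+B)-h_j(a)\big)+\big(f_j(a+2B)-f_j(a-B)\big)\ \le\ 4B+u_a ,
\]
where $u_a$ is the sum of the two counts of unaligned positions from \eqref{eq:stretch}. Since $\sum_au_a\le d+3d$, at most $d/B$ cuts have $u_a>4B$. The total is at most $\frac{4d}{pB}+\frac dB\le\frac{5d}{pB}$.
\end{proof}

\subsection{Algorithm for Collecting and Chaining Columns}

Put $\gamma=\frac{pk}{5m}$ and $K=\lceil\frac{16}{\gamma\epsilon}\rceil$. A \emph{scale} is one of the numbers $B,2B,4B,\dots$ that is at most $n$. A \emph{box} is a product $\prod_{j=1}^m(x_j,y_j]$ with $0\le x_j\le y_j$, and its \emph{size} is its average side length. A box selects a substring of each $s_j$, where positions beyond $n$ are ignored.

\begin{definition}
A box is \emph{admissible at scale $g$} if the following hold.
\begin{enumerate}[nosep]
\item $x_1$ is a cut, and $y_1>x_1$ is a cut or $n$.
\item For $j\ge2$, both $x_j$ and $y_j$ are multiples of $g$, and $x_j\le n+g$.
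\item Its size is at most $2Kg$.
\item Fewer than $k$ indices $j\ge2$ have $|x_j-f_j(x_1)|>9g$.
\end{enumerate}
\end{definition}

The algorithm has three steps.
\begin{enumerate}[nosep]
\item Collect all columns that lie in a box admissible at scale $B$.
\item For every box admissible at a larger scale, run \Peel{} on its substrings, with balanced groups and $q=\lceil1/\epsilon\rceil$. Collect the columns of the resulting alignment.
\item Return a longest chain among the collected columns.
\end{enumerate}

\paragraph{Correctness.}
Call a cut an \emph{anchor} if fewer than $k$ strings drift at it. The cut $0$ is an anchor. By Lemma~\ref{lem:drift}, at most $\frac d{\gamma B}$ cuts are not anchors. Split $s_1$ at the anchors into \emph{pieces} $(a,b]$. The columns of $\sigma$ in such a piece lie in the box
\[
Q=\prod_j(h_j(a),h_j(b)] .
\]
These boxes follow one another in every coordinate, so chains chosen in them concatenate to a chain. Let $\ell$ be the size of $Q$, and let $e$ be the number of positions of $(a,b]$ that $\sigma$ leaves unaligned. We exhibit a chain of collected columns in each $Q$.

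\smallskip\noindent\emph{Short pieces, with $\ell\le KB$.} Round the sides $j\ge2$ of $Q$ outward to multiples of $B$. The new box has size at most $(K+2)B\le 2KB$. Since $a$ is an anchor, it is admissible at scale $B$. So all columns of $\sigma$ in $Q$ are collected, and they have cost $e$ on the piece.

\smallskip\noindent\emph{Long pieces, with $\ell>KB$.} Take the scale $g\ge2B$ with $Kg/2<\ell\le Kg$. Round the sides $j\ge2$ inward, setting $x_j=g\lceil h_j(a)/g\rceil$ and $y_j=\max(x_j,\,g\lfloor h_j(b)/g\rfloor)$. The new box lies in $Q$ and, since $a$ is an anchor, is admissible at scale $g$. Of the columns of $\sigma$ in $Q$, it can miss only the first $g$ and the last $g$. Its optimal cost $d'$ is therefore at most $e+2g$. Apply \eqref{eq:cost} with $n'=b-a$, and use $d'^2/n'\ge2\gamma d'-\gamma^2n'$. The chain that \Peel{} returns in this box has cost at most
\begin{equation}\label{eq:long}
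(2+\epsilon-2\gamma)(e+2g)+\gamma^2(b-a)
\end{equation}
on the piece.

\smallskip
Let $S=\sum(b-a)$ and $\Lambda=\sum\ell$, both summed over the long pieces. By \eqref{eq:stretch}, $\Lambda\le S+d$. A piece has length at most $2B$ plus $B$ times the number of non-anchor cuts inside it, and there are at most $\frac\Lambda{KB}$ long pieces. Hence $S\le d/\gamma+2\Lambda/K$. As $K\ge4$, these two bounds give $\Lambda\le4d/\gamma$. By the choice of $K$,
\[
\sum 2g\ \le\ \frac{4\Lambda}K\ \le\ \epsilon d
\qquad\text{and}\qquad
S\ \le\ \frac d\gamma+\epsilon d .
\]
The numbers $e$ sum to $d$ over all pieces, and $1\le2+\epsilon-2\gamma\le3$. By \eqref{eq:long}, the concatenated chain has cost at most
\[
(2+\epsilon-2\gamma)(d+\epsilon d)+\gamma^2\Big(\frac d\gamma+\epsilon d\Big)\ \le\ (2-\gamma+5\epsilon)\,d .
\]
Step~3 does at least as well. Replacing $\epsilon$ by $\epsilon/5$ gives the claimed ratio.

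\paragraph{Running Time Analysis.}
Let $r=\lfloor m/2\rfloor$. The pairwise alignments take time $O(mn^2)$. At scale $g$ there are at most $n/B$ choices for $x_1$, then $O(mKg/B)$ for $y_1$, and at most $2^m19^m(n/g+2)^{k-1}$ for $x_2,\dots,x_m$. The remaining side lengths are multiples of $g$ with sum at most $2mKg$, which leaves at most $\binom{2mK+m}{m}=O(K)^m$ choices. So the number of admissible boxes is
\[
\Om\Big(\frac nB\cdot\frac gB\cdot\Big(\frac ng\Big)^{k-1}\Big).
\]

At scale $B$, each box has at most $(2KB)^m$ points by the AM--GM inequality. Step~1 thus takes time $\Om(n^kB^{m-k})$.

At a larger scale $g$, a side of length $z$ satisfies $z+1\le2Kg\exp\big(\frac z{2Kg}\big)$. So $\Pi_G$ and $\Pi_H$ are at most $(2Kg)^r\exp(m)$, and the first side has length at most $2mKg$. By Lemma~\ref{lem:peel}, each run of \Peel{} takes time $\Om(g^{r+1})$. The total for the scale is $\Om(n^kg^{r+3-k})\le\Om(n^{r+3})$, and there are $O(\log n)$ scales.

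Step~3 is standard chaining~\cite{AO05}. Sweep the columns by their first coordinate, in batches of equal value, and keep the best chain lengths in a range tree on the other $m-1$ coordinates. Each column needs one range-maximum query and one insertion, in time $\Om(1)$. This proves Theorem~\ref{thm:pseudo}.\qed

\section{A $(1-\epsilon)\lambda$-approximation for Multi-sequence LCS}
\label{sec:lcs}

\begin{proof}[Proof of Theorem~\ref{thm:lcs}]
Run \Peel{} with two groups of at most $\lfloor m/2\rfloor$ strings and $q=\lceil1/\epsilon\rceil$. By Lemma~\ref{lem:peel}, it takes time $\Om(n^{\lfloor m/2\rfloor+1})$. Since $d\le n$, inequality \eqref{eq:main} gives $M\ge\frac{L^2}{(1+\epsilon)n}\ge(1-\epsilon)\lambda^2n$.
\end{proof}

\begin{thebibliography}{CDGKS18}
\small

\bibitem[ABW15]{ABW15}
A.~Abboud, A.~Backurs, and V.~Vassilevska Williams.
Tight hardness results for LCS and other sequence similarity measures.
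In \emph{FOCS}, pages 59--78, 2015.

\bibitem[AHK12]{AHK12}
S.~Arora, E.~Hazan, and S.~Kale.
The multiplicative weights update method: a meta-algorithm and applications.
\emph{Theory of Computing}, 8:121--164, 2012.

\bibitem[AO05]{AO05}
M.~I. Abouelhoda and E.~Ohlebusch.
Chaining algorithms for multiple genome comparison.
\emph{Journal of Discrete Algorithms}, 3:321--341, 2005.

\bibitem[CDGKS18]{CDGKS18}
D.~Chakraborty, D.~Das, E.~Goldenberg, M.~Kouck\'y, and M.~Saks.
Approximating edit distance within constant factor in truly sub-quadratic time.
In \emph{FOCS}, 2018.

\bibitem[DS21]{DS}
D.~Das and B.~Saha.
Approximating LCS and alignment distance over multiple sequences.
arXiv:2110.12402, 2021. Conference version in \emph{APPROX/RANDOM 2022}, LIPIcs 245, pages 54:1--54:21.

\bibitem[Hir77]{H77}
D.~S. Hirschberg.
Algorithms for the longest common subsequence problem.
\emph{Journal of the ACM}, 24(4):664--675, 1977.

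\bibitem[IF92]{IF92}
R.~W. Irving and C.~B. Fraser.
Two algorithms for the longest common subsequence of three (or more) strings.
In \emph{CPM}, 1992.

\bibitem[Kus19]{K19}
W.~Kuszmaul.
Efficiently approximating edit distance between pseudorandom strings.
In \emph{SODA}, 2019. arXiv:1811.04300.

\bibitem[MR26]{MR26}
X.~Mao and A.~Rubinstein.
Approximation schemes for edit distance and LCS in quasi-strongly subquadratic time.
arXiv:2603.29702, 2026.

\bibitem[Ope26]{OAI26}
OpenAI.
An almost-linear approximation scheme for edit distance.
Preprint, \texttt{github.com/openai/math}, 2026.

\end{thebibliography}
\end{document}
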